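\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[The fractional Berestycki--Lions problem]{Least energy solutions for the fractional Berestycki--Lions problem with a continuous nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $(-\Delta)^s u=g(u)$ in $\R^N$, $N\ge2$, for odd Berestycki--Lions nonlinearities that are only continuous. We prove that a least energy solution exists for every such $g$, and lies at the mountain pass level, if and only if $s\ge1/2$. For each $s<1/2$ we construct a H\"older continuous $g$ with radial solutions whose energies tend to $-\infty$. These solutions violate the Pohozaev identity. The identity and the mountain pass characterization are restored if the H\"older exponent of $g$ exceeds $\frac{1-2s}{1+2s}$. Among positive solutions, the characterization holds for all $s$ and all continuous $g$.
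\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the scalar field equation
\begin{equation}\label{P}
(-\Delta)^s u=g(u)\quad\text{in }\R^N,\qquad u\in H^s(\R^N),
\end{equation}
where $N\ge2$, $s\in(0,1)$, and $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. The function $g$ is odd and continuous. With $2^*_s=\frac{2N}{N-2s}$ and $G(t)=\int_0^tg$, it satisfies the conditions of Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[$(g1)$] $-\infty<\liminf_{t\to0}g(t)/t\le\limsup_{t\to0}g(t)/t=-m<0$;
\item[$(g2)$] $\lim_{t\to+\infty}g(t)/t^{2^*_s-1}=0$;
\item[$(g3)$] $G(\xi_0)>0$ for some $\xi_0>0$.
\end{itemize}
We state $(g2)$ in the two-sided form reached after the usual truncation, as in \cite[Section 3.1]{A}. By a solution we mean a critical point of
$$
I(u)=\frac12[u]^2-\int_{\R^N}G(u)\,dx,\qquad [u]=\|(-\Delta)^{s/2}u\|_{L^2}.
$$
A least energy solution minimizes $I$ among all nontrivial solutions. The mountain pass value is
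$$
b_{mp}=\inf\Big\{\max_{[0,1]}I\circ\gamma:\ \gamma\in C([0,1],H^s(\R^N)),\ \gamma(0)=0,\ I(\gamma(1))<0\Big\}.
$$

For $s=1$, Jeanjean and Tanaka \cite{JT} showed that $b_{mp}$ is the least energy level, and continuity of $g$ suffices for this. In the fractional case, after the work of Chang and Wang \cite{CW}, Ambrosio \cite[Theorem 1]{A} obtained a positive least energy solution at the level $b_{mp}$, as well as infinitely many radial solutions. He assumed $g\in C^{1,\alpha}$ with $\alpha>\max\{0,1-2s\}$. The least energy property comes from the Pohozaev identity
\begin{equation}\label{Poh}
\frac{N-2s}{2}[u]^2=N\int_{\R^N}G(u)\,dx,
\end{equation}
which has to be known for \emph{every} solution.

Byeon, Kwon and Seok \cite{BKS} found a mountain pass solution for continuous $g$. They proved \eqref{Poh} for all solutions when $s>1/2$, and when $s\le1/2$ and $g\in C^{0,\alpha}_{loc}$ with $\alpha>1-2s$. Ikoma \cite{I2} extended the multiplicity result to continuous $g$, and identified $b_{mp}$ with the least energy of those solutions that satisfy \eqref{Poh}. For $s\le1/2$ and continuous $g$, two questions remained: does \eqref{Poh} always hold, and is $b_{mp}$ the least energy level? Cingolani, Gallo and Tanaka \cite[Section 2]{CGT} record both as open, even for positive solutions. See also \cite[Remark 1.2]{I1} for the operator $(1-\Delta)^s$.

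Our first result lowers the regularity required of $g$. For $s<1/2$ let
$$
\alpha_s=\frac{1-2s}{1+2s}
$$
and consider the following condition, which holds if $g\in C^{0,\alpha}_{loc}$ for some $\alpha>\alpha_s$:
\begin{itemize}
\item[$(g4)$] $|g(t)-g(t')|=o(|t-t'|^{\alpha_s})$ as $|t-t'|\to0$, uniformly on bounded sets.
\end{itemize}

\begin{thm}\label{T1}
Let $g$ be odd and continuous and satisfy $(g1)$--$(g3)$. If $s<1/2$, assume also $(g4)$. Then every solution of \eqref{P} satisfies \eqref{Poh}, and \eqref{P} has a positive radial least energy solution, whose energy is $b_{mp}$.
\end{thm}

For positive solutions, the characterization needs no regularity at all.

\begin{thm}\label{T2}
Let $s\in(0,1)$, and let $g$ be odd and continuous and satisfy $(g1)$--$(g3)$. Then
$$
b_{mp}=\min\{I(v):\ v\ge0\text{ is a nontrivial solution of \eqref{P}}\}.
$$
\end{thm}

Our main result shows that for $s<1/2$ one can neither drop $(g4)$ from Theorem \ref{T1} nor drop the sign condition from Theorem \ref{T2}.

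\begin{thm}\label{T3}
Let $N\ge2$ and $0<s<1/2$. There is an odd, locally H\"older continuous function $g$ satisfying $(g1)$--$(g3)$, with $g(t)=-t$ near $0$, that has the following property. For every large $\rho$, problem \eqref{P} has a bounded radial solution $u_\rho$, and
$$
\lim_{\rho\to\infty}\rho^{-N}I(u_\rho)<0 .
$$
In particular, $u_\rho$ violates \eqref{Poh} for large $\rho$, and \eqref{P} has no least energy solution.
\end{thm}

\begin{cor}
Let $N\ge2$. Each of the following statements is true for all odd continuous $g$ satisfying $(g1)$--$(g3)$ if and only if $s\ge1/2$:
\begin{itemize}
\item[$(i)$] every solution satisfies \eqref{Poh};
\item[$(ii)$] a least energy solution exists;
\item[$(iii)$] every nontrivial solution has energy at least $b_{mp}$.
\end{itemize}
\end{cor}

The H\"older exponent produced in Theorem \ref{T3} is small. We do not determine whether $\alpha_s$ is the exact threshold.

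Let us explain the construction. In the radial variable, \eqref{Poh} is a balance of forces, and it rests on the chain rule for $G(u)$. We build a spherical shell that stays at rest under a small external force. Its top is almost flat and carries a number of order $\lambda$ of copies of the shell, each $\lambda$ times thinner and about $\lambda^{2s}$ times lower. Each copy carries copies of its own, and so on. In its own units, a copy is subject to a force of order $\lambda^{-1}$, while by shifting the copies on its top it can absorb a force of order $\lambda^{-2s}$. If $2s<1$, the force can therefore be handed down forever. Such a shell is then used to hold in place a large ball on which the energy density is negative. The tools are classical: Lyapunov--Schmidt reduction, penalization of an obstacle problem, and a fixed point argument of Poincar\'e--Miranda type.

Section 2 collects preliminary facts. Theorems \ref{T1} and \ref{T2} are proved in Section 3. In Section 4 we study a single shell, and in Section 5 we assemble the shells and prove Theorem \ref{T3}.

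\section{Preliminaries and functional setting}

We write $L=(-\Delta)^s$, in any dimension, and $\sigma=2s$. We denote by $C_{N,s}$ the constant in the singular integral form of $L$.

\subsection{The resolvent kernel}
Let $E$ be the kernel of $(L+1)^{-1}$ on $\R^N$. We use the standard consequences of the formula
$$
\frac1{|\xi|^{2s}+1}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^s}{1+2t^s\cos\pi s+t^{2s}}\,\frac{dt}{|\xi|^2+t}.
$$
The kernel $E$ is positive, radially decreasing and smooth away from $0$. It has integral $1$, and
\begin{equation}\label{E}
|D^jE(x)|\le C_j|x|^{-N-j}\min\{|x|^\sigma,|x|^{-\sigma}\}.
\end{equation}
If $K=\lambda^\sigma$, then $K(L+K)^{-1}$ is convolution with $\lambda^NE(\lambda\,\cdot)$. The corresponding kernel on $\R$ is
$$
k(y)=\int_{\R^{N-1}}E(y,x')\,dx'=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^\sigma e^{-t|y|}\,dt}{1+2t^\sigma\cos\pi s+t^{2\sigma}} .
$$
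Thus $k'<0$ on $(0,\infty)$, and $k(y)\sim C_{1,s}|y|^{-1-\sigma}$ at infinity, with the corresponding asymptotics for the derivatives. If $\sigma<1$, then $k(y)$ is comparable to $|y|^{\sigma-1}$ near $0$.

\begin{lem}\label{bounded}
Under $(g1)$ and $(g2)$, every solution is bounded and uniformly continuous, and belongs to $H^{2s}(\R^N)$.
\end{lem}

\begin{proof}
This is the Brezis--Kato argument. We have $u=E*(V_1u+V_2u)$, where $V_1$ is bounded and $V_2$ is as small as we like in $L^{N/2s}$. By the Hardy--Littlewood--Sobolev inequality, $\varphi\mapsto E*(V_2\varphi)$ has small norm on any given $L^p$ with $2^*_s\le p<\infty$. If $u\in L^p$, $p<q<\infty$ and $1/p-1/q<2s/N$, then $E*(V_1u)\in L^p\cap L^q$, and a Neumann series gives $u\in L^q$. Hence $u\in L^q$ for all finite $q\ge2$, and $u=E*(g(u)+u)$ is bounded and uniformly continuous. Finally $|g(u)|\le C|u|\in L^2$.
\end{proof}

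\subsection{Radial functions near a large sphere}
Given $\rho>0$, we identify a function $\varphi(y)$, $y\ge-\rho$, with the function $\varphi(|x|-\rho)$ on $\R^N$. The operators induced by $L$ and $E*$ are denoted by $L_\rho$ and $E_\rho$. The latter has kernel
$$
k_\rho(y,z)=\int_{|x|=\rho+z}E\big((\rho+y)e_1-x\big)\,dS(x),
$$
which we set equal to $0$ for $z<-\rho$.

\begin{lem}\label{radial}
Fix $B,t>0$ and put $\Delta_\rho(y,z)=k_\rho(y,z)-k(y-z)$. As $\rho\to\infty$,
$$
\sup_{|y|\le B}\int_\R|\Delta_\rho|\,dz+\sup_{y\ge-\rho}\int_{-B}^B|\Delta_\rho|\,dz+\sum_{j=1}^2\sup_{|y|\le B}\int_{|z-y|>t}|\partial_y^j\Delta_\rho|\,dz\to0 .
$$
For large $\rho$, the kernel $k_\rho$ depends continuously on $\rho$ in the first of these norms. Moreover, if $\mu$ is Lipschitz and supported in $[-B,B]$, then
\begin{equation}\label{self}
\Big|\int\mu\,(E_\rho\mu)'\,dy\Big|\le C_B\|\mu\|_\infty^2\,\rho^{-1}.
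\end{equation}
\end{lem}

\begin{proof}
Large spheres converge to hyperplanes. Hence, by \eqref{E}, $\Delta_\rho$ and its $y$-derivatives tend to $0$ locally uniformly off the diagonal. By \eqref{E} again, the region $|z-y|>T$ contributes at most $CT^{-\sigma}$. No mass concentrates on the diagonal, because both kernels are nonnegative and have integral $1$ in $z$. This proves the convergence, and continuity follows in the same way.

Let $X(x)=x/|x|^N$. After symmetrization, which is justified by first cutting off $E$ near $0$, the integral in \eqref{self} is a constant multiple of
$$
\iint_{\R^{2N}}\mu(x)\mu(x')\,(X(x)-X(x'))\cdot\nabla E(x-x')\,dx\,dx'.
$$
On the support of the integrand, $|X(x)-X(x')|\le C\rho^{-N}|x-x'|$. Since $|x||\nabla E|\in L^1$ and the support of $\mu$ in $\R^N$ has measure $O(\rho^{N-1})$, we get \eqref{self}.
\end{proof}

\subsection{The mountain pass level}
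The content of this subsection is known \cite{BL,JT,BKS}. We include the argument because Section 3 uses it in a slightly more general form.

\begin{lem}\label{compact}
Let $G_j\to G_\infty$ locally uniformly be continuous functions on $[0,T]$ or on $[0,\infty)$. Assume $G_j(t)\le-\frac m4t^2+\bar H(t)$, where $\bar H\ge0$ is continuous, vanishes near $0$, and is $o(t^{2^*_s})$ at infinity. Let $u_j\in H^s(\R^N)$ take values in that interval, with $[u_j]\le1$ and $\int G_j(u_j)\ge0$. Then, along a subsequence, $\limsup\int G_j(u_j)\le\int G_\infty(u)$ for some radial $u\in H^s(\R^N)$ with values in the same interval and $[u]\le1$.
\end{lem}

\begin{proof}
Symmetric decreasing rearrangement does not increase $[\,\cdot\,]$ \cite{AL}, so we may take $u_j$ radial. The Sobolev inequality and $\frac m4\|u_j\|_2^2\le\int\bar H(u_j)$ bound $u_j$ in $H^s$. The radial subspace embeds compactly in $L^p$ for $2<p<2^*_s$ \cite{Li}. So a subsequence converges weakly and a.e.\ to some $u$, with $\int\bar H(u_j)\to\int\bar H(u)$. Now apply Fatou's lemma to $\bar H(u_j)-G_j(u_j)$.
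\end{proof}

Let $\Theta=\sup\{\int G(u):[u]\le1\}$. By $(g1)$--$(g3)$ we have $0<\Theta<\infty$, and by dilation
\begin{equation}\label{Theta}
I(u)\ge\tfrac12[u]^2-\Theta[u]^{2^*_s}\qquad\text{for all }u\in H^s(\R^N).
\end{equation}
Let $\varrho>0$ be the maximum point of $\frac12t^2-\Theta t^{2^*_s}$.

\begin{lem}\label{mp}
We have $b_{mp}=\frac12\varrho^2-\Theta\varrho^{2^*_s}$, and this is the energy of a positive radial solution. Every $v\ne0$ that satisfies \eqref{Poh} has $I(v)=\max_{t>0}I(v(\cdot/t))\ge b_{mp}$.
\end{lem}

\begin{proof}
Since $G$ is even and $[\,|u|\,]\le[u]$, Lemma \ref{compact} shows that $\Theta$ is attained by a nonnegative radial function. Let $u$ be its dilate with $[u]=\varrho$. Equality holds in \eqref{Theta} for all dilates of $u$. In particular the two sides of \eqref{Theta} have the same derivative at $u$, so $I'(u)=0$. Also $u=(L+C)^{-1}(g(u)+Cu)>0$ for large $C$.

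The dilates of $u$ give an admissible path with maximum $I(u)$. By \eqref{Theta}, every admissible path meets $\{[w]=\varrho\}$, where $I\ge I(u)$. Thus $I(u)=b_{mp}$. Finally, \eqref{Poh} says that $I(v(\cdot/t))$ is maximal at $t=1$, and some dilate of $v$ lies on $\{[w]=\varrho\}$.
\end{proof}

\section{Mountain pass value and least energy level}

\subsection{The Pohozaev identity}
We compare the energy of a solution with that of a small deformation of it, as is done for Lipschitz nonlinearities in \cite{RS,O}. The exponent $2s/(1-\alpha)$ in the bootstrap below is due to Cabr\'e, Csat\'o and Mas; see \cite[Theorem 1.1]{CM}. The count of exponents is analogous to the one in the proof of energy conservation for the Euler equations in \cite{CET}.

\begin{lem}\label{pohozaev}
Assume $(g1)$ and $(g2)$, and also $(g4)$ if $s<1/2$. Then every solution $u$ satisfies \eqref{Poh}.
\end{lem}

\begin{proof}
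Fix $X\in C_c^\infty(\R^N,\R^N)$. For small $t>0$ define $u_t$ by $u_t(x+tX(x))=u(x)$, and let $w_t=u_t-u$. The functions $w_t$ are supported in a fixed ball. Since $I'(u)=0$,
\begin{equation}\label{rem}
I(u_t)-I(u)=\frac12[w_t]^2-\int\big(G(u_t)-G(u)-g(u)w_t\big)\,dx .
\end{equation}
We claim that both terms on the right are $o(t)$.

Let $s\ge1/2$. By Lemma \ref{bounded}, $u\in H^{s+1/2}\subset H^1$. The linear map $u\mapsto w_t$ has norm $O(1)$ on $H^s$, and norm $O(t)$ from $H^{s+1}$ to $H^s$. Interpolation and density give $[w_t]=o(t^{1/2})$. The last term in \eqref{rem} is $o(t)$ because $\|w_t\|_{L^1}=O(t)$ and $\|w_t\|_\infty\to0$.

Let $s<1/2$, and put $\gamma=s+\frac12$. Write $u=E*\varphi$ with $\varphi=g(u)+u$. If $\omega_\varphi$ is the modulus of continuity of $\varphi$, then
\begin{equation}\label{mod}
|u(x+z)-u(x)|\le\int|E(y+z)-E(y)|\,\omega_\varphi(|y|)\,dy .
\end{equation}
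By \eqref{E}, $\int|E(y+z)-E(y)||y|^a\,dy\le C|z|^{a+2s}$ uniformly for $0\le a\le\frac12-s$. Let $\gamma_0=0$ and $\gamma_{j+1}=2s+\alpha_s\gamma_j$, so that $\gamma_j\uparrow\gamma$. The H\"older seminorms $A_j$ of $u$ of order $\gamma_j$ satisfy $A_{j+1}\le CA_j^{\alpha_s}$, with $C$ independent of $j$. They are therefore bounded, and $u\in C^{0,\gamma}$.

Now $(g4)$ gives $\omega_\varphi(r)=o(r^{1/2-s})$, and \eqref{mod} gives $\omega_u(r)=o(r^\gamma)$. Hence $w_t$ is bounded in $C^{0,\gamma}$ and $\|w_t\|_\infty=o(t^\gamma)$. It follows that
$$
[w_t]^2\le C\int\frac{\min\{\|w_t\|_\infty,|z|^\gamma\}^2}{|z|^{N+2s}}\,dz\le C\|w_t\|_\infty^{1/\gamma}=o(t).
$$
The last term in \eqref{rem} is $O(\|w_t\|_\infty^{1+\alpha_s})$, and $1+\alpha_s=1/\gamma$. The claim is proved.

On the other hand, a change of variables shows that $t\mapsto I(u_t)$ is differentiable at $0$. By the claim its derivative vanishes, that is,
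\begin{multline*}
\frac{C_{N,s}}4\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\Big(\dive X(x)+\dive X(y)\\
-(N+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big)dx\,dy=\int G(u)\dive X\,dx .
\end{multline*}
Take $X(x)=\chi(x/R)\,x$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These fields are uniformly Lipschitz, so dominated convergence as $R\to\infty$ gives \eqref{Poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Combine Lemmas \ref{mp} and \ref{pohozaev}.
\end{proof}

\subsection{Positive solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{mp}, it suffices to rule out a nontrivial solution $v\ge0$ with $I(v)<b_{mp}$. For such a solution, \eqref{Theta} gives $[v]\ne\varrho$.

Fix $T>\|v\|_\infty$ and a continuous $\tilde g\le g$ on $[0,T]$, with $\tilde g=g$ on $[0,\|v\|_\infty]$ and $\tilde g(T)<0$. For suitable $C,\delta>0$,
$$
-Ct\le\tilde g(t)\le-\tfrac m2t+C(t-\delta)^+ .
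$$
If $[v]<\varrho$, let $g_j$ be the least $j$-Lipschitz majorant of $\tilde g$. If $[v]>\varrho$, let $g_j$ be the greatest $j$-Lipschitz minorant. Then $g_j\to\tilde g$ uniformly. For large $j$, the function $g_j$ obeys the same two bounds, and $g_j(T)<0$. Extend $g_j$ to an odd function that is constant on $[T,\infty)$. Let $G_j$ be its primitive and $I_j$ its functional, and set $\mathcal X=\{w\in H^s:0\le w\le T\}$.

By Lemma \ref{compact}, $\limsup_j\sup\{\int G_j(w):w\in\mathcal X,\ [w]\le1\}\le\Theta$. Also $I_j(v)\to I(v)$ by dominated convergence. We can therefore fix $j$ so that
\begin{equation}\label{barrier}
I_j(w)>I_j(v)\qquad\text{for all }w\in\mathcal X\text{ with }[w]=\varrho .
\end{equation}
Put $w_0=v$ and $w_{n+1}=(L+j)^{-1}(g_j(w_n)+jw_n)$. This iteration preserves order and maps $\mathcal X$ into itself. Since $v$ solves \eqref{P}, the sequence increases if $[v]<\varrho$ and decreases if $[v]>\varrho$. With $\|w\|_j^2=[w]^2+j\|w\|_2^2$, convexity of $G_j(t)+jt^2/2$ gives
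$$
I_j(w)\le I_j(w_n)+\tfrac12\|w-w_{n+1}\|_j^2-\tfrac12\|w_n-w_{n+1}\|_j^2 .
$$
Hence $I_j\le I_j(v)$ on the polygonal path through the $w_n$. By \eqref{barrier}, $[w_n]-\varrho$ never changes sign.

In the increasing case, the bounds $[w_n]<\varrho$ and $I_j(w_n)\le I_j(v)$ imply that $\|w_n\|_2$ is bounded. So in both cases $w_n$ converges in $L^2$, and hence in $H^s$, to a critical point $w\in\mathcal X$ of $I_j$ with $I_j(w)\le I_j(v)$. It is nontrivial, since $w\ge v$ in the first case and $[w]\ge\varrho$ in the second. Lemma \ref{pohozaev} applies to $g_j$ and gives $I_j(w)=\max_tI_j(w(\cdot/t))$. This contradicts \eqref{barrier}.
\end{proof}

\section{A shell with a flat top}

From now on $\sigma=2s<1$. In the first two subsections we work on $\R$.

\subsection{A nondegenerate profile}
Fix $\beta\in C^\infty(\R)$ with $\beta=0$ on $[1,\infty)$, $\beta'<0$ on $(-1,1)$, and $\beta(-y)=1-\beta(y)$. Let $\psi=k*\beta$. For $d\ge4$ put
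$$
\mu_0(y)=\beta(|y|-d)=\beta(y-d)-\beta(y+d),\qquad Q=k*\mu_0,
$$
$$
J=[-d-2,d+2],\qquad \Omega=\{d-2\le|y|\le d+2\}.
$$
The function $Q$ is even, and $Q'(y)=\int_0^\infty(k(y-z)-k(y+z))\mu_0'(z)\,dz<0$ for $y>0$. Let $w=\mu_0'/Q'\ge0$ on $\Omega$, extended by zero. Fix a smooth odd function $Z\not\equiv0$, supported in $\{\frac14<\mu_0<\frac34\}$, with $Z\ge0$ on $(0,\infty)$.

\begin{lem}\label{linear}
If $d$ is large, the map
$$
(\vartheta,c)\mapsto\Big(\vartheta-k*(w\vartheta+cZ),\ \int Z\vartheta\Big)
$$
is an isomorphism of $C(\Omega)\times\R$.
\end{lem}

\begin{proof}
The operator $A\varphi=\sqrt w\,k*(\sqrt w\varphi)$ on $L^2(\{w>0\})$ is compact and self-adjoint, and its kernel is positive. After translation, as $d\to\infty$, it converges in norm to the direct sum of two copies of the analogous operator on $L^2(-1,1)$ with weight $w_\infty=\beta'/\psi'$. The latter has the positive eigenfunction $-\sqrt{w_\infty}\,\psi'$ with eigenvalue $1$. By the Perron--Frobenius theorem, $1$ is its largest eigenvalue and is simple. So for large $d$ the third eigenvalue of $A$ is less than $1$.

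The function $\sqrt wQ'$ is an eigenfunction of $A$ with eigenvalue $1$, and it changes sign. Hence the first eigenvalue of $A$ exceeds $1$, and $\ker(1-A)$ is spanned by $\sqrt wQ'$.

Our map is a compact perturbation of the identity, so it suffices to prove injectivity. Let $(\vartheta,c)$ be in its kernel. Integrating the first component against $\mu_0'=wQ'$ gives $c\int ZQ'=0$, so $c=0$. Then $\vartheta$ is a multiple of $Q'$, and $\int Z\vartheta=0$ forces $\vartheta=0$.
\end{proof}

We fix such a $d$.

\subsection{Flattening the top}
Let $r_0\in(0,\frac12)$ be small, $\tau=Q(r_0)$, $J_0=[-2r_0,2r_0]$, and $K\ge2$. For $z\in C(J)$ consider the problem
$$
U=k*p,\qquad p=(K-1)(z-U-\tau)^+\one_{J_0}.
$$
It is equivalent to $U=(K-1)(L+K)^{-1}\big(U+(z-U-\tau)^+\one_{J_0}\big)$. The right side is an order preserving contraction of $L^\infty(\R)$, so there is a unique solution $U[z]$, $p[z]$.

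Let $W=k*\one_{J_0}/\min_{J_0}(k*\one_{J_0})$. The function $U[z_2]+\|z_1-z_2\|_\infty W$ is a supersolution for the datum $z_1$. Hence
\begin{equation}\label{cap}
|U[z_1]-U[z_2]|\le\|z_1-z_2\|_\infty W .
\end{equation}
Note that $W\in L^1\cap L^\infty$, and that $W\le Cr_0^{1-\sigma}$ on $\Omega$.

The function $Q_K=Q-U[Q]$ is the fixed point of the contraction
$$
v\mapsto(L+K)^{-1}\big(\mu_0+(K-1)\min\{v,\tau\}\big).
$$
Therefore $Q_K$ is positive, even and nonincreasing in $|y|$, and $K(Q_K-\tau)\le1-\tau$. In particular $0\le p[Q]\le1$, so $\|Q_K-Q\|_{C^2(\Omega)}\le Cr_0$. For small $r_0$ we can define a smooth nondecreasing function $f=f_K$ by
$$
f(Q_K(y))=\mu_0(y)\quad(y\in\Omega),
$$
extended by constants. It vanishes below $t_*:=Q_K(d+1)$ and equals $1$ above $Q_K(d-1)$, which is less than $\tau$. Uniformly in $K$ and in small $r_0$, we have $\|f\|_{C^2}\le C$, and on $\Omega$ we have $|Q_K'|\ge1/C$ and $f'(Q_K)=w+O(r_0)$.

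\begin{lem}\label{node}
One can fix $r_0$, and then $\delta_0,C>0$, so that the following holds for all $K\ge2$. To each $\varphi\in C(J)$ with $\|\varphi\|_\infty\le\delta_0$ there correspond a number $c=c[\varphi]$ and a continuous function $e=e[\varphi]$, supported in the interior of $J$, such that on $J$
$$
e=f(v)-(K-1)(v-\tau)^++cZ,\qquad\text{where } v=k*e+\varphi .
$$
If $\varphi=0$, then $v=Q_K$ and $c=0$. If $\varphi$ is even, so is $e$. For two data $\varphi_1,\varphi_2$,
$$
|c_1-c_2|+\|k*(e_1-e_2)\|_{L^\infty(\R)}+\Big|\int(e_1-e_2)\Big|+\frac{\|e_1-e_2\|_\infty}K\le C\|\varphi_1-\varphi_2\|_\infty .
$$
\end{lem}

\begin{proof}
For $(\vartheta,c)$ in the ball of radius $\delta_1$ in $C(\Omega)\times\R$, put
$$
n=\big(f(Q_K+\vartheta)-f(Q_K)\big)\one_\Omega,\quad z=k*(\mu_0+n+cZ)+\varphi,\quad e=\mu_0+n+cZ-p[z].
$$
Then $v=z-U[z]$. We require $\int Z\vartheta=0$ and $v=Q_K+\vartheta$ on $\Omega$. The second condition reads
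$$
\vartheta-k*(w\vartheta+cZ)=k*(n-w\vartheta)-(U[z]-U[Q])+\varphi\quad\text{on }\Omega .
$$
The right side vanishes at $(\vartheta,c,\varphi)=0$. By \eqref{cap}, it has Lipschitz constant $C$ in $\varphi$ and $C(\delta_1+r_0^{1-\sigma})$ in $(\vartheta,c)$. Choose $r_0$ and $\delta_1$ small, and then $\delta_0$ small. Lemma \ref{linear} and the contraction principle give a unique solution in the ball, and it is Lipschitz in $\varphi$ uniformly in $K$.

The stated estimates follow from \eqref{cap} and $\int p=\int U$. Evenness follows from uniqueness. After decreasing $\delta_0$, the functions $v$ and $z$ are so close to $Q_K$ and $Q$ that $f(v)=1$ on $J\setminus\Omega$, $v\le z\le\tau$ on $J\setminus J_0$, and $v<t_*$ near $\partial J$. This gives the formula for $e$.
\end{proof}

Along a sequence $K\to\infty$, the functions $p[Q]$ converge weakly-$*$ to some $P$ with $0\le P\le1$. From now on $K$ belongs to this sequence. Then $Q_K\to V:=Q-k*P$ uniformly on $\R$. The function $V$ is even and nonincreasing in $|y|$, it satisfies $V\le\tau$, and $P=0$ a.e.\ on $\{V<\tau\}$. Since $Q(0)>\tau$, we have $P\ne0$. Hence $\{V=\tau\}=[-r,r]$ for some $r\in(0,r_0]$. The equation $(L+1)V=\mu_0-P$ gives
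\begin{equation}\label{pressure}
P(y)=1-\tau-C_{1,s}\int_\R\frac{\tau-V(z)}{|y-z|^{1+\sigma}}\,dz\qquad(|y|<r).
\end{equation}
So on $(-r,r)$ the function $P$ is smooth and even, with $P''<0$. Being nonnegative, it is positive there.

For a constant datum $b$, let $v_b=k*e[b]+b$ and $\mathfrak m(b)=\int e[b]$. For small $|b|$ we have $\mathfrak m(b)\ge1$, and $\log\mathfrak m$ has a Lipschitz constant $C_0$ independent of $K$. Set $\theta=\tau/4$. Since $P'(0)=0>P''(0)$, we can fix $a\in(0,r/4)$ so small that
\begin{equation}\label{a}
\frac{P(0)-P(a)}\theta<\frac12\inf_K\big(t_*-Q_K(d+2)\big),\qquad\frac{\theta P''(a)}{P'(a)^2}<-C_0-2 .
\end{equation}

We can now define the rough part of the nonlinearity:
$$
S(t)=\frac{K(t-\tau)-P(a)}\theta,\qquad F_0(t)=f(t)-\min\{(K-1)(t-\tau)^+,1\},
$$
\begin{equation}\label{F}
F=\sum_{n\ge0}\theta^nF_0\circ S^n,\qquad\text{so that}\qquad F=F_0+\theta F\circ S .
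\end{equation}
Here $S^n$ is the $n$-th iterate. We have $0\le F_0\le1$ and $0\le F\le2$. Since $S<0$ on $(-\infty,\tau]$, the function $F$ vanishes on $(-\infty,t_*]$. The $n$-th term of the series is bounded by $\theta^n$ and has Lipschitz constant $K^n\operatorname{Lip}(F_0)$. Hence $F$ is H\"older continuous with exponent $\log(1/\theta)/\log(K/\theta)$.

\subsection{The shell under a load}
The remaining parameters are chosen in the following order, each according to the previous ones:
$$
\eta\text{ small},\qquad\e\text{ small},\qquad\Lambda\text{ large},\qquad K=\lambda^\sigma\text{ large},\qquad\rho\text{ large}.
$$
In particular $\|Q_K-V\|_\infty\le\e$. Constants $C$, and those implicit in $O(\cdot)$, do not depend on these five parameters. The symbol $o(1)$ refers to $\rho\to\infty$ with the other four fixed, and is uniform in all other data.

Let $Y=[-r/2,r/2]$. For $|b|\le\eta$ define the even function
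$$
P_b(y)=1+b-\tau-C_{1,s}\int_{|z|>3r/4}\frac{(\tau-v_b(z))^+}{|y-z|^{1+\sigma}}\,dz\qquad(y\in Y).
$$
Then $\|P_b-P\|_{C^2(Y)}\le C\eta$. For $|\xi|\le\eta$, let $a_b(\xi)=a+O(\eta)$ be the solution near $a$ of
$$
P_b(a_b(\xi))=P(a)+\theta\xi,
$$
and set $D_b(\xi)=-\mathfrak m(\xi)P_b'(a_b(\xi))\ge1/C$. The point $a_b(\xi)$ is continuous in $(b,\xi)$. The logarithmic derivative of $-P_b'(a_b(\xi))$ with respect to $\xi$ is $\theta P_b''/(P_b')^2$, which is less than $-C_0-1$ by \eqref{a}. Hence
\begin{equation}\label{control}
D_b(-\eta/2)-D_b(\eta/2)\ge\eta/C .
\end{equation}

A \emph{background} is an element of
$$
\mathcal B=\{\phi\in C^{1,1}(J):\ |\phi(0)|\le\eta,\ |\phi'|\le\e,\ |\phi''|\le\e\},
$$
which is a compact convex subset of $C(J)$. We extend backgrounds to $\R$ by a fixed linear rule, so that $\phi-\phi(0)$ is supported in $2J$ and has $C^{1,1}$ norm at most $C\e$. A \emph{load} is a Lipschitz function $\omega$ supported in $Y$, with $0\le\omega\le2$ and $\int\omega\le1/\Lambda$. Finally, let
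$$
\mathcal M=\{\mu\in C(\R):\ \supp\mu\subset J,\ 0\le\mu\le2,\ \mu=1\text{ on }[1,2]\}.
$$

\begin{lem}\label{shell}
Let $\rho$ be large, $\phi$ a background, $b=\phi(0)$, and $\omega$ a load. There are a number $c$ and a Lipschitz function $\mu\in\mathcal M$, depending continuously on $(\rho,\phi,\omega)$ in the uniform norms, such that $v=E_\rho\mu+\phi$ is of class $C^1$ and has the following properties.
\begin{itemize}
\item[$(i)$] We have $\mu=F_0(v)+cZ+\theta\omega$, $\ \|v-Q_K\|_\infty\le C\eta$, and $\int\mu=\mathfrak m(b)+O(\e)$.
\item[$(ii)$] The function $\Pi=K(v-\tau)-\theta K(L_\rho+K)^{-1}\omega$ satisfies
$$
\|\Pi-P_b\|_{C^1(Y)}\le C\e,\qquad\|\Pi''\|_{L^\infty(Y)}\le CK,\qquad\Pi\le P(0)+C\eta\ \text{ on }J .
$$
\end{itemize}
\end{lem}

\begin{proof}
Step 1: existence and $(i)$. We have $\|k*\omega\|_\infty\le C\Lambda^{-\sigma}\le\e$. By Lemmas \ref{radial} and \ref{node}, for large $\rho$ the equation
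$$
\varphi=\phi+\theta E_\rho\omega+E_\rho e[\varphi]-k*e[\varphi]\quad\text{on }J
$$
is solved by contraction. Its solution is continuous in the data and satisfies $\varphi=b+O(\e)$. Set $\mu=e[\varphi]+\theta\omega$ and $c=c[\varphi]$. Then $c=O(\eta)$, $\int\mu=\mathfrak m(b)+O(\e)$, and
\begin{equation}\label{close}
v=v_b+O(\e)=Q_K+O(\eta)=V+O(\eta)\quad\text{uniformly on }[-\rho,\infty).
\end{equation}
In particular $0\le f(v)+cZ\le1$, and $v<t_*$ outside $J$. So the formula for $e[\varphi]$ in Lemma \ref{node} holds everywhere. Since $E_\rho$ gains $\sigma$ derivatives in the H\"older scale, a bootstrap shows that $v\in C^1$ and that $\mu$ is Lipschitz.

Let $h=(L_\rho+1)\phi$. Since $\sigma<1$, we have $\|h-b\|_{C^1}\le C\e$. The equation $(L_\rho+1)v=\mu+h$ can be written as
\begin{equation}\label{H}
(L_\rho+K)(v-\tau)=\theta\omega+H,\qquad H=f(v)+cZ+h-\tau-(K-1)(\tau-v)^+ .
\end{equation}
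Hence $K(v-\tau)\le2\theta+1+C\eta-\tau\le1$. Thus $\mu=F_0(v)+cZ+\theta\omega$ and $\mu\in\mathcal M$.

Step 2: $v>\tau$ on $[-3r/4,3r/4]$. Fix $\chi\in C_c^\infty(-r,r)$ with $0\le\chi\le1$ and $\chi=1$ on this interval. By \eqref{close}, $\|v-V\|_\infty<\eta'$ with $\eta'=C\eta$. If the assertion fails, then $v-V-2\eta'\chi$ has a global minimum, of value at most $-2\eta'$, at a point $y_1\in\supp\chi$. There $v(y_1)\le\tau$, and by \eqref{pressure}
$$
L_\rho v(y_1)\le L_\rho V(y_1)+C\eta=1-\tau-P(y_1)+C\eta+o(1).
$$
Here $L_\rho V\to LV$ uniformly on $\supp\chi$ by dominated convergence, because $V$ is constant near that set. But the equation gives $L_\rho v(y_1)=1+\theta\omega+h-v\ge1-\tau-C\eta$. Since $P$ has a positive minimum on $\supp\chi$, this is impossible for small $\eta$.

Step 3: the estimates on $Y$. By \eqref{H}, $\Pi=K(L_\rho+K)^{-1}H$. Write $H=(1-\tau)+h+H_1$. The contribution of $h$ is $b+O(\e)$ in $C^1$. It also equals $K\phi-(K-1)K(L_\rho+K)^{-1}\phi$, so its second derivative is $O(K)$.

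The function $H_1=f(v)-1+cZ-(K-1)(\tau-v)^+$ vanishes on $[-3r/4,3r/4]$ by Step 2. By Lemma \ref{radial}, its contribution is $\lambda k(\lambda\,\cdot)*H_1+o(1)$ in $C^2(Y)$. As $\lambda\to\infty$, the kernel $K\lambda k(\lambda\,\cdot)$ tends to $C_{1,s}|\cdot|^{-1-\sigma}$ in $W^{2,1}(\{|y|>r/4\})$. By \eqref{close}, the contribution of $H_1$ is therefore $P_b-(1+b-\tau)+O(\e)$ in $C^2(Y)$.

Step 4: the upper bound. Let $j(y)=C_{1,s}\max\{|y|,r\}^{-1-\sigma}$. As $\lambda\to\infty$, the function $\min\{(K-1)\lambda k(\lambda\,\cdot),j(0)\}$ tends to $j$ in $L^1$. So \eqref{close} and \eqref{H} give
$$
\Pi\le1-\tau-j*(\tau-V)+C\eta\quad\text{on }J .
$$
Both $j$ and $V$ are even and nonincreasing in $|y|$, so $j*V$ is maximal at $0$. By \eqref{pressure}, $1-\tau-j*(\tau-V)(0)=P(0)$.
\end{proof}

\section{Solutions of negative energy: Proof of Theorem \ref{T3}}

\subsection{Chains of shells}
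Shells attract one another. We shall space them so that the attractions almost cancel. Let $M=\lfloor\lambda/\Lambda^2\rfloor$, and for $1\le i<M$ put
$$
\bar T_i=\Lambda^{-2-\sigma}\,\frac{\min\{i,M-i\}}M,\qquad\ell_i=\bar T_i^{-1/(2+\sigma)}\ge\Lambda .
$$
Note that $\sum_i\ell_i\le C\Lambda M\le C\lambda/\Lambda$. Given $\mu_1,\dots,\mu_M\in\mathcal M$ and points $x_1<\dots<x_M$ with gaps $l_i=x_{i+1}-x_i$, define the tension across the $i$-th gap by
$$
T_i=\sum_{j\le i<j'}\iint\mu_j(y)\,k'(x_j+y-x_{j'}-z)\,\mu_{j'}(z)\,dy\,dz,\qquad T_0=T_M=0 .
$$
Since $k'$ is odd,
\begin{equation}\label{pair}
\sum_{j\ne i}\iint\mu_i(y)\,k'(x_i+y-x_j-z)\,\mu_j(z)\,dy\,dz=T_i-T_{i-1}.
\end{equation}

\begin{lem}\label{chain}
There are $0<C_1<C_2$, depending only on $s$ and $d$, such that the following holds for large $\Lambda$. Suppose that $l_j\in[C_1\ell_j,C_2\ell_j]$ for all $j$. Then $T_i>\bar T_i$ if $l_i=C_1\ell_i$, and $T_i<\bar T_i$ if $l_i=C_2\ell_i$.
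\end{lem}

\begin{proof}
When all gaps exceed $2|J|$, the tension $T_i$ is comparable to $\sum_{j\le i<j'}(x_{j'}-x_j)^{-2-\sigma}$. In particular $T_i\ge l_i^{-2-\sigma}/C$, which gives the first assertion for small $C_1$.

Let $l_i=C_2\ell_i$. By symmetry we may assume $i\le M/2$. Put $\gamma=1/(2+\sigma)<1/2$. We have $\ell_j\ge\ell_i$ for $j\le i$, and $\ell_{i+n}\ge(1+n/i)^{-\gamma}\ell_i$. So for $0\le n'<i$ and $n\ge0$,
$$
x_{i+1+n}-x_{i-n'}\ge\ell_i\big(C_2+C_1n'+C_1n(1+n/i)^{-\gamma}\big).
$$
We treat $n\le i$ and $n>i$ separately. With $C$ independent of $C_2$, this gives
$$
\frac{T_i}{\bar T_i}\le C\sum_{n,n'\ge0}(C_2+n+n')^{-2-\sigma}+C\,C_2^{-\sigma}\,i\sum_{n>i}(i^\gamma n^{1-\gamma})^{-2}\le C\,C_2^{-\sigma}.
$$
It remains to take $C_2$ large.
\end{proof}

\subsection{The inner ball and the nonlinearity}
Define a nondecreasing function $f_\infty$ by $f_\infty(\psi(y))=\beta(y)$, extended by constants. It vanishes below $\psi(1)$, equals $1$ above $\psi(-1)$, and satisfies $f_\infty(1-t)=1-f_\infty(t)$. For $0<\kappa<\psi(1)/2$ let
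$$
q(t)=\operatorname{sign}(t)\,f_\infty(|t|+\kappa).
$$
Then $q$ is smooth, odd and nondecreasing. It vanishes for $|t|\le\psi(1)/2$, equals $1$ for $t\ge1$, and has $\int_0^1q=\frac12+\kappa$. For $0<\delta\le\eta$ we set
\begin{equation}\label{g}
g(t)=-t+\delta\,q(t/\delta)+F(t)-F(-t).
\end{equation}
This function is odd and locally H\"older continuous. It equals $-t$ near $0$, the function $g(t)+t$ is bounded, and $G(\delta)=\kappa\delta^2>0$. So $(g1)$--$(g3)$ hold.

For $R>2d+5$ and $R'>R+2$, let $\mathcal Z$ be the set of measurable functions $\zeta$ on $(-\rho,\infty)$ with
$$
\one_{2J}(y)-\one_{\{y<-2d-4\}}\le\zeta(y)\le\beta(|y|-R)-\beta(y+R').
$$
This set is nonempty, convex and weak-$*$ compact. Its elements equal $-1$ for $y\le-R'-1$, equal $1$ on $2J$, and vanish for $y\ge R+1$.

\begin{lem}\label{base}
One can fix $\delta,R,\kappa,R'$, independently of $\rho$, so that the following holds for all large $\rho$, all $\zeta\in\mathcal Z$ and all $\mu\in\mathcal M$. The restriction $\phi$ of $\delta E_\rho\zeta$ to $J$ belongs to $\mathcal B$ and satisfies $|\phi'|\le1/\lambda$. Moreover,
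$$
\hat\zeta:=q\big(\delta^{-1}E_\rho\mu+E_\rho\zeta\big)\in\mathcal Z .
$$
\end{lem}

\begin{proof}
Since $|\zeta|\le1$ and $\zeta$ is constant on $2J$, \eqref{E} gives $\|E_\rho\zeta\|_{C^2(J)}\le C$. This proves the first assertion for small $\delta$.

Put $\Psi=\delta^{-1}E_\rho\mu+E_\rho\zeta$. For $y>0$ we have $E_\rho\zeta(y)\ge-Cy^{-\sigma}$. So there is $B\ge2d+4$, independent of $\delta,R,\kappa,R'$, such that $\Psi\ge-\psi(1)/2$ for $y\ge B$. On $[-B,B]$ we have $E_\rho\mu\ge1/C$, so $\Psi\ge1$ there if $\delta$ is small. This fixes $\delta$ and gives the lower bound for $\hat\zeta$.

Let $\Gamma=\beta(|\cdot|-R)+2\delta^{-1}\one_J$. Then $\Psi\le E_\rho\Gamma-E_\rho\beta(\cdot+R')$. For $|y|\ge R-1$ and $R$ large,
$$
k*\Gamma(y)\le\psi(|y|-R)-\psi(|y|+R)+C\delta^{-1}|y|^{-1-\sigma}<\psi(|y|-R),
$$
because $\psi(|y|+R)\ge|y|^{-\sigma}/C$. Fix such an $R$. Since $\psi$ is strictly decreasing, we can choose $\kappa$ so that
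$$
k*\Gamma(y)+2\kappa\le\max\{\psi(|y|-R),\psi(1)\}\qquad\text{for }|y|\ge R-1 .
$$
For large $\rho$, Lemma \ref{radial} gives $\Psi\le k*\Gamma+\kappa$. Hence $\hat\zeta\le f_\infty(\Psi+\kappa)\le\beta(|y|-R)$ for all $y$. This is the required upper bound where $y\ge1-R'$.

Finally, take $R'$ so large that $E_\rho\Gamma\le\kappa/2$ for $y\le1-R'$. The function $E_\rho\beta(\cdot+R')$ is nonincreasing, being a convolution of radially nonincreasing functions. It equals $\psi(y+R')+o(1)$ for $|y+R'|\le1$. Thus
$$
-\Psi(y)+\kappa\ge\min\{\psi(y+R'),\psi(-1)\}>\kappa\qquad\text{for }y\le1-R',
$$
which gives $\hat\zeta\le-\beta(y+R')$ there.
\end{proof}

The function $g$ is now fixed, and it does not depend on $\rho$.

\subsection{A tree of shells}

\begin{lem}\label{tree}
For every large $\rho$ and every $n\ge1$ there are $\zeta\in\mathcal Z$ and $\mu\in\mathcal M$ such that $u=E_\rho(\mu+\delta\zeta)$ satisfies
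$$
\zeta=q(u/\delta),\qquad\|\mu-F(u)\|_\infty\le2\theta^n .
$$
The lower bound on $\rho$ does not depend on $n$.
\end{lem}

\begin{proof}
The \emph{nodes} are the words $\nu$ of length $|\nu|\le n$ in the $2M$ letters $\iota=(\pm,i)$, $1\le i\le M$. The empty word $\emptyset$ is the root, and the words of length $n$ are the leaves. The children $\nu\iota$ of a node $\nu$ form two chains, one for each sign. The unknowns are:
\begin{itemize}
\item a function $\zeta\in\mathcal Z$, which determines the background $\phi_\emptyset=\delta E_\rho\zeta|_J$;
\item a background $\phi_\nu\in\mathcal B$ for each $\nu\ne\emptyset$;
\item for each $\nu$ that is not a leaf, a number $\xi_\nu\in[-\eta/2,\eta/2]$ and gaps $l_{\nu,\pm,i}\in[C_1\ell_i,C_2\ell_i]$, $1\le i<M$.
\end{itemize}
They range over a compact convex set.

Step 1: the shells. Let $\nu$ not be a leaf, and write $b=\phi_\nu(0)$, $\xi=\xi_\nu$. Place its children at the points $y_\iota=y_{\nu,\iota}$ given by
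$$
y_{(\pm,1)}=\pm a_b(\pm\xi),\qquad y_{(\pm,i+1)}=y_{(\pm,i)}+l_{\nu,\pm,i}/\lambda .
$$
Then $|y_{(\pm,i)}-y_{(\pm,1)}|\le C/\Lambda\le\e$. The intervals $y_\iota+J/\lambda$ are disjoint and lie in $Y$. Define radii by $\rho_\emptyset=\rho$ and $\rho_{\nu\iota}=\lambda(\rho_\nu+y_\iota)$. All of them are at least $\rho$, so every error $o(1)$ below is uniform in $\nu$ and $n$.

Starting from the leaves, let $\mu_\nu,c_\nu,v_\nu,\Pi_\nu$ be given by Lemma \ref{shell} with data $(\rho_\nu,\phi_\nu,\omega_\nu)$. Here $\omega_\nu=0$ for a leaf, and otherwise
$$
\omega_\nu(y)=\sum_\iota\mu_{\nu\iota}\big(\lambda(y-y_\iota)\big).
$$
This is a load, since its integral is at most $4M|J|/\lambda\le1/\Lambda$. By scaling and the definition of $\Pi_\nu$,
\begin{equation}\label{split}
S(v_\nu(y))=\sum_\iota(E_{\rho_{\nu\iota}}\mu_{\nu\iota})\big(\lambda(y-y_\iota)\big)+\frac{\Pi_\nu(y)-P(a)}\theta .
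\end{equation}
The points $\lambda y_\iota$ are at least $C_1\Lambda$ apart. So at any $y\in J$, the terms of this sum other than that of the nearest child add up to $O(\Lambda^{-1-\sigma})+o(1)$. The same holds for their first two derivatives with respect to $\lambda y$.

Step 2: the fixed point. Define new backgrounds by
$$
\hat\phi_{\nu\iota}(y)=S\big(v_\nu(y_\iota+y/\lambda)\big)-E_{\rho_{\nu\iota}}\mu_{\nu\iota}(y),\qquad y\in J .
$$
For $\iota=(\pm,i)$, formula \eqref{split} and Lemma \ref{shell}$(ii)$ give
\begin{equation}\label{newphi}
\hat\phi_{\nu\iota}(0)=\pm\xi+O(\e),\qquad|\hat\phi_{\nu\iota}'|+|\hat\phi_{\nu\iota}''|\le C\Lambda^{-1-\sigma}+\frac C\lambda+\frac{CK}{\lambda^2}+o(1)\le\e .
\end{equation}
Since $|\xi|\le\eta/2$, it follows that $\hat\phi_{\nu\iota}\in\mathcal B$.

Let $\hat\zeta$ be given by Lemma \ref{base} with $\mu=\mu_\emptyset$. Let $T_{\nu,\pm,i}$ be the tensions of the chain formed by the functions $\mu_{\nu(\pm,j)}$ at the points $\lambda y_{(\pm,j)}$. Let $\hat l_{\nu,\pm,i}$ and $\hat\xi_\nu$ be the points of the respective intervals that are nearest to
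$$
l_{\nu,\pm,i}+T_{\nu,\pm,i}-\bar T_i\qquad\text{and}\qquad\xi_\nu-c_\nu .
$$
This defines a map from the set of unknowns to itself. It is continuous by Lemma \ref{shell}, and because weak-$*$ convergence in $\mathcal Z$ implies uniform convergence of $E_\rho\zeta$. By the Schauder--Tychonoff theorem it has a fixed point, which we consider from now on. Then
\begin{equation}\label{match}
v_{\nu\iota}(y)=S\big(v_\nu(y_\iota+y/\lambda)\big)\qquad\text{for }y\in J .
\end{equation}
By Lemma \ref{chain}, no gap is an endpoint of its interval. Hence $T_{\nu,\pm,i}=\bar T_i$.

Step 3: $c_\nu=0$ unless $\nu$ is a leaf. Define the force on a node by $\mathcal F_\nu=\int\mu_\nu v_\nu'\,dy$. By \eqref{self},
$$
\mathcal F_\nu=\int\mu_\nu\phi_\nu'\,dy+o(1).
$$
For the root, Lemma \ref{base} gives $|\mathcal F_\emptyset|\le C/\lambda$.

For a child $\nu\iota$ with $\iota=(\pm,i)$, we compute $\phi_{\nu\iota}'$ from \eqref{split}. Its own chain contributes $\bar T_i-\bar T_{i-1}+o(1)$ by \eqref{pair}, where $\bar T_0=\bar T_M=0$. The other chain is at distance at least $a\lambda$ and contributes $O(M\lambda^{-2-\sigma})+o(1)$. For the last term of \eqref{split}, Lemma \ref{shell} and \eqref{newphi} give
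$$
\int\mu_{\nu\iota}=\mathfrak m(\pm\xi)+O(\e),\qquad\Pi_\nu'=\pm P_b'(a_b(\pm\xi))+O(\e)\ \text{ on }y_\iota+J/\lambda .
$$
Therefore
$$
\mathcal F_{\nu\iota}=\bar T_i-\bar T_{i-1}+\frac{\mp D_b(\pm\xi)+O(\e)}{\theta\lambda}.
$$
Since $|\bar T_i-\bar T_{i-1}|\le\Lambda^{-2-\sigma}/M\le2/\lambda$, we obtain
\begin{equation}\label{forces}
|\mathcal F_\nu|\le\frac C\lambda\ \text{ for every node},\qquad\sum_\iota\mathcal F_{\nu\iota}=\frac M{\theta\lambda}\big(D_b(-\xi)-D_b(\xi)+O(\e)\big).
\end{equation}

Now multiply the identity $\mu_\nu=F_0(v_\nu)+c_\nu Z+\theta\omega_\nu$ by $v_\nu'$ and integrate over $J$. The term $\int F_0(v_\nu)v_\nu'$ vanishes, because $v_\nu<t_*$ at both ends of $J$. Using \eqref{match} and $S'=K/\theta$, we get
\begin{equation}\label{balance}
\mathcal F_\nu=c_\nu\int Zv_\nu'+\frac{\theta^2}{\lambda^\sigma}\sum_\iota\mathcal F_{\nu\iota}.
\end{equation}
Integration by parts shows that $\int Zv_\nu'=\int ZQ_K'+O(\eta)<0$.

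Suppose that $\xi_\nu=\eta/2$. By \eqref{control} and \eqref{forces}, the last term of \eqref{balance} is at least $\eta\Lambda^{-2}\lambda^{-\sigma}/C$, while the left side is at most $C/\lambda$. Since $\sigma<1$ and $\lambda$ is large, this forces $c_\nu>0$. But then $\hat\xi_\nu<\xi_\nu$, a contradiction. In the same way, $\xi_\nu=-\eta/2$ would force $c_\nu<0$ and $\hat\xi_\nu>\xi_\nu$. So $\xi_\nu$ is an interior point of its interval, and $\hat\xi_\nu=\xi_\nu$ gives $c_\nu=0$.

Step 4: the equation. We show that $|\mu_\nu-F(v_\nu)|\le2\theta^{n-|\nu|}$ on $J$. For a leaf this is clear. For any other node, Step 3 and \eqref{F} give
$$
\mu_\nu-F(v_\nu)=\theta\big(\omega_\nu-F(S(v_\nu))\big).
$$
On $y_\iota+J/\lambda$, the bound follows from \eqref{match} and the bound for $\nu\iota$. On the rest of $J$ we have $\omega_\nu=0$. There \eqref{split}, Lemma \ref{shell} and \eqref{a} give
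$$
S(v_\nu)\le Q_K(d+2)+\frac{P(0)-P(a)}\theta+C\eta<t_*,
$$
so $F(S(v_\nu))=0$ as well. This completes the induction.

Take $\mu=\mu_\emptyset$. On $J$ we have $u=v_\emptyset$. Outside $J$ we have $u\le Q_K(d+2)+C\eta<t_*$, so $\mu=F(u)=0$ there. Finally $\zeta=\hat\zeta=q(u/\delta)$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $g$ be given by \eqref{g}, and put $g_1(t)=g(t)+t$ and $G_1(t)=\int_0^tg_1$. Fix a large $\rho$, and let $u_n=E*(\mu_n+\delta\zeta_n)$ be the functions of Lemma \ref{tree}, regarded as radial functions on $\R^N$. Since $u_n\ge-\delta>-t_*$, we have $F(-u_n)=0$. Hence
$$
\|\mu_n+\delta\zeta_n-g_1(u_n)\|_\infty\le2\theta^n .
$$
The functions $\mu_n+\delta\zeta_n$ are bounded by $3$ and supported in a fixed ball. So a subsequence of $(u_n)$ converges uniformly to a radial function $u_\rho$ with
$$
u_\rho=E*g_1(u_\rho),\qquad|u_\rho|\le3 .
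$$
Moreover, $g_1(u_\rho)=-\delta$ for $|x|\le\rho-R'-1$, and $g_1(u_\rho)=q(u_\rho/\delta)=0$ for $|x|\ge\rho+R+1$. In particular $g_1(u_\rho)\in L^2$. Thus $u_\rho\in H^{2s}(\R^N)$, and $u_\rho$ solves \eqref{P}.

Testing the equation with $u_\rho$ gives
$$
I(u_\rho)=\int_{\R^N}\Big(\frac12u_\rho\,g_1(u_\rho)-G_1(u_\rho)\Big)dx .
$$
The integrand is bounded independently of $\rho$. It vanishes for $|x|\ge\rho+R+1$, because there $g_1$ is zero between $0$ and $u_\rho(x)$. For $B\ge1$ and $|x|\le\rho-R'-1-B$, estimate \eqref{E} gives $|u_\rho+\delta|\le CB^{-\sigma}$. Letting first $\rho\to\infty$ and then $B\to\infty$, we find
$$
\lim_{\rho\to\infty}\frac{I(u_\rho)}{|\{|x|<\rho\}|}=\frac12\delta\,g_1(\delta)-G_1(\delta)=-\kappa\delta^2<0 .
$$
So $I$ is unbounded below on the set of solutions, and there is no least energy solution. Finally, \eqref{Poh} would imply $I(u_\rho)=\frac sN[u_\rho]^2\ge0$, so it fails for all large $\rho$.
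\end{proof}

\end{document}
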